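\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\theoremstyle{remark}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Green functions and an area inequality]{Green functions, an area inequality and curvature equations on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the Green function of a flat torus. Chen, Fu and Lin (2025) showed that for $p\neq-p$ the function $G_p(z)=\frac12(G(z+p)+G(z-p))$ has $4$, $6$, $8$ or $10$ critical points, and that all four cases occur. We give a short proof from basic complex analysis. It rests on an inequality which says that a domain embedded in the torus has at most the area of the torus. This inequality controls degenerate critical points as well as non-degenerate ones, so the count needs no genericity argument. We also obtain short proofs of the known non-degeneracy theorems for $G$ and $G_p$, and of the behavior of solutions of $\Delta u+e^u=4\pi(\delta_p+\delta_{-p})$ as $p\to0$.
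\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\im\tau>0$, $\Lambda_\tau=\mathbb Z+\mathbb Z\tau$, and $E_\tau=\C/\Lambda_\tau$ is the flat torus of area $|E_\tau|=\im\tau$. We write $E_\tau[2]=\{0,\frac12,\frac\tau2,\frac{1+\tau}2\}$. The Green function $G(z)=G(z;\tau)$ is determined by
\[
-\Delta G=\delta_0-\frac1{|E_\tau|},\qquad \int_{E_\tau}G=0,
\]
and we put
\[
G_p(z)=G_p(z;\tau):=\tfrac12\big(G(z+p)+G(z-p)\big),
\]
so that $G_0=G$. Since $G_p$ is even, every point of $E_\tau[2]$ at which it is finite is a critical point. These critical points are called \emph{trivial}. The others are called \emph{nontrivial} and come in pairs $\pm q$.

Our purpose is a short proof of the main theorem of Chen, Fu and Lin.

\begin{theorem}\cite{CFL}\label{main}
Let $p\in E_\tau\setminus E_\tau[2]$, and let $N$ be the number of critical points of $G_p$.
\begin{itemize}
\item[(1)] $N\in\{4,6,8,10\}$.
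\item[(2)] If $\wp(2p)=2\eta_1-\frac{2\pi}{\im\tau}$, then $N\in\{4,6\}$.
\item[(3)] Each of the values $4,6,8,10$ is attained for some $(\tau,p)$.
\end{itemize}
\end{theorem}

Here $\wp,\zeta,\sigma$ are the Weierstrass functions of $\Lambda_\tau$, and $\eta_1=\zeta(z+1)-\zeta(z)$.

\subsection{Critical points of $G$}
The model for Theorem \ref{main} is the following result, which Lin and Wang obtained by PDE methods.

\begin{Theorem}\cite{LW,LW4}\label{thmA}
$G$ has $3$ or $5$ critical points. In the second case the nontrivial ones are the minimum points of $G$, and the trivial ones are non-degenerate saddle points.
\end{Theorem}

Bergweiler and Eremenko \cite{BE} reproved the first assertion with a method due to Khavinson and \'Swi\c{a}tek \cite{KS}; see also \cite{KN}. The critical points of $G$ are the fixed points of an anti-meromorphic map. Every attracting fixed point attracts a zero of the derivative, and a degree count then bounds the number of the remaining fixed points.

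Recently Chen and Lin \cite{CL} extended the bound in Theorem \ref{thmA} to the multiple Green function on $(E_\tau)^n$, by showing that all its nontrivial critical points have the same local degree. That property fails for $G_p$ \cite[Theorem 1.4]{CFL}.

\subsection{Critical points of $G_p$}
The proof of Theorem \ref{main} (1)--(2) in \cite{CFL}, which is the only one we know of, follows \cite{BE}. It restricts the second iterate to the Fatou set, excludes asymptotic curves, applies Fatou's theorem for hyperbolic Riemann surfaces, and counts grand orbits. Degenerate critical points require a second argument, which uses Sard's theorem, an a priori bound on the valence, and a theorem on harmonic maps from \cite{BE10}. Part (3) relies in addition on generic non-degeneracy, proved with Hitchin's formula, and on several earlier papers about $G$ and $G_p$.

We keep the counting strategy of \cite{KS,BE,CFL}, but none of these tools is needed. Their place is taken by one area inequality, Lemma \ref{area}. It leads to
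\[
N\le 2+2\nu,
\]
where $\nu$ is the number of distinct zeros of an elliptic function of order $4$. Degenerate critical points are counted directly, and this is what makes part (3) and the next two theorems quick consequences.

\begin{theorem}\label{nondeg}
If $G$ has $5$ critical points, or if $G_p$ has $10$, then none of them is degenerate.
\end{theorem}

For $G$ this is \cite[Theorem 1.2]{CFL} together with Theorem \ref{thmA}. For $G_p$ it was conjectured in \cite{CFL} and proved by Chen, Fu, Lin and Song \cite{CFLS}, using \cite{BE10} and Lewy's theorem. We do not assume Theorem \ref{thmA}; it is reproved along the way.

\begin{Remark}
Several ingredients are borrowed. Lemma \ref{capture} is a version of Fatou's theorem. Pulling back a disk, and the coordinate $w$ used at a neutral fixed point, are classical devices of Fatou and Leau; see \cite{Milnor}. Lemma \ref{area} is an estimate of Koebe type, which the finite area of $E_\tau$ makes elementary. For rational maps, neutral fixed points are counted together with attracting ones in \cite{KN}. The index bound in Theorem \ref{count} is proved as in \cite{LS}, and Lemma \ref{equality} is the torus analogue of a result in \cite{LSL}. The use of double covers for the examples, and of a degenerate one to reach $N=8$, comes from \cite{CFL}.
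\end{Remark}

\subsection{The curvature equation}
Nontrivial critical points of $G_p$ correspond to solutions of
\begin{equation}\label{mean}
\Delta u+e^u=4\pi(\delta_p+\delta_{-p})\quad\text{on }E_\tau .
\end{equation}
By an \emph{even sequence} we mean a sequence of even solutions $u_k$ of \eqref{mean} with $p=p_k\notin E_\tau[2]$ and $p_k\to0$. It \emph{blows up} if $\max u_k\to+\infty$.

\begin{theorem}\cite[Theorem 1.1]{CFL}\label{pde}
\begin{itemize}
\item[(1)] Some even sequence blows up if and only if $G$ has exactly $3$ critical points, one of which is degenerate.
\item[(2)] Some even sequence converges, locally uniformly on $E_\tau\setminus\{0\}$, to a solution of $\Delta u+e^u=8\pi\delta_0$ if and only if $G$ has $5$ critical points.
\item[(3)] Equation \eqref{mean} is unsolvable for all small $p\ne0$ if and only if $G$ has exactly $3$ critical points, none of which is degenerate.
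\end{itemize}
\end{theorem}

Section \ref{s2} contains the whole proof of Theorem \ref{main} (1)--(2). Section \ref{s3} treats Theorem \ref{nondeg} and Theorem \ref{main} (3), and Section \ref{s4} treats Theorem \ref{pde}.

\section{Bounding the number of critical points}\label{s2}

Let $f$ be meromorphic on $\C$, with
\[
f(z+\omega)=f(z)+\bar\omega\qquad\text{for all }\omega\in\Lambda_\tau .
\]
Suppose that its set of poles $P$ consists of $n\geq1$ classes modulo $\Lambda_\tau$, and that all poles are simple. Then $f'$ is elliptic of order $2n$, so it has $\nu\le 2n$ distinct zeros in $E_\tau$. Put
\[
g(z):=\overline{f(z)},\qquad \phi(z):=z-g(z).
\]
Then $g(z+\omega)=g(z)+\omega$, and $\phi$ is doubly periodic with Jacobian $1-|f'|^2$.

We write $g^k$ for the iterates of $g$, defined as long as no pole is met, and $|Dg^k(z)|=\prod_{j<k}|f'(g^j(z))|$. Let $\mathcal O$ be the set of all finite points $g^k(c)$ with $f'(c)=0$ and $k\ge0$.

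\begin{Lemma}\label{area}
Let $D$ be an open disk with center $g^k(z_0)$ and radius $r$ which projects injectively to $E_\tau$ and does not meet $\mathcal O$. Then
\[
\pi r^2\le |E_\tau|\,|Dg^k(z_0)|^2 .
\]
\end{Lemma}

\begin{proof}
Let $U$ be a bounded simply connected domain not meeting $\mathcal O$, and let $U'$ be a component of $g^{-1}(U)$. We claim that $U'$ is again such a domain, and that $g:U'\to U$ is bijective.

Surround the poles by disjoint closed disks of equal radius. Outside their interiors $z-g(z)$ is bounded, so the part of $g^{-1}(U)$ lying there is bounded. In particular, $U'$ meets only finitely many of the boundary circles. Being connected, $U'$ is therefore bounded. Since $g(\partial U')\subset\partial U$, the map $g:U'\to U$ is proper. Also, $U'$ misses $\mathcal O$ because $U$ does, so $f'\neq0$ on $U'$. Thus $g:U'\to U$ is a covering of a simply connected domain, and the claim follows.

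Applying the claim $k$ times, we find a domain $\Omega\ni z_0$ which $g^k$ maps bijectively onto $D$. Since $g^k$ commutes with lattice translations, $\Omega$ also projects injectively to $E_\tau$. The inverse $\psi:D\to\Omega$ is holomorphic or anti-holomorphic, so the mean value inequality gives
\[
|E_\tau|\ge\operatorname{area}(\Omega)=\int_D|D\psi|^2\ge\frac{\pi r^2}{|Dg^k(z_0)|^2}.\qedhere
\]
\end{proof}

The second iterate $h:=g^2$ is meromorphic on the connected set $\C\setminus P$. It has poles, because near a pole $g$ takes all large values, including points of $P$. Hence $h(z)\not\equiv z$. Zeros of $\phi$ are fixed by $h$, and $\phi\to\infty$ at $P$. It follows that $\phi$ has finitely many zeros in $E_\tau$.

\begin{Lemma}\label{capture}
If $\phi(q)=0$ and $|f'(q)|\le1$, then $g^k(c)\to q$ for some zero $c$ of $f'$.
\end{Lemma}

\begin{proof}
Replacing $f(z)$ by $f(z+q)-\bar q$, we may take $q=0$. Suppose that the lemma is false. Then no point whose orbit tends to $0$ belongs to $\mathcal O$.

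{\bf Case 1.} $|f'(0)|<1$. All orbits starting in a small disk $\{|z|<r\}$ tend to $0$. Lemma \ref{area} gives $\pi r^2\le|E_\tau||f'(0)|^{2k}$ for all $k$, which is impossible.

{\bf Case 2.} $|f'(0)|=1$. Now $h'(0)=|f'(0)|^2=1$, so $h(z)=z(1+bz^m+O(z^{m+1}))$ with $b\ne0$ and $m\ge1$. With $w(z):=-1/(mbz^m)$ we obtain
\begin{equation}\label{w}
w(h(z))=w(z)+1+O(z),\qquad \frac{zh'(z)}{h(z)}=1-\frac{1+O(z)}{w(z)}.
\end{equation}
For large $R$, the set $S=\{z\neq 0:\re w(z)>R\}$ lies close to $0$, and on it $h$ increases $\re w$ by at least $\frac12$. So $h(S)\subset S$, and orbits starting in $S$ tend to $0$ under $h$, hence also under $g$. Thus $S\cap\mathcal O=\emptyset$.

Fix $z_0\in S$ and let $z_k=h^k(z_0)$. By \eqref{w}, $w(z_k)/k\to1$. Since $w(z_k(1+t))=w(z_k)(1+t)^{-m}$, there is $\delta>0$ such that $S$ contains the disk $\{|z-z_k|<\delta|z_k|\}$ for all large $k$. By Lemma \ref{area}, $|(h^k)'(z_0)/z_k|^2\ge\pi\delta^2/|E_\tau|$ for large $k$. On the other hand,
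\[
\frac{z_0\,(h^k)'(z_0)}{z_k}=\prod_{j<k}\frac{z_jh'(z_j)}{h(z_j)}\longrightarrow0,
\]
because the $j$th factor is $1-(1+o(1))/j$ by \eqref{w}. This is a contradiction.
\end{proof}

\begin{theorem}\label{count}
Let $N$ be the number of zeros of $\phi$ in $E_\tau$, and let $N_*$ be the number of those with $|f'|\le1$. Then
\[
N\le n+2N_*\qquad\text{and}\qquad N_*\le\nu .
\]
\end{theorem}

\begin{proof}
Congruent zeros of $f'$ have congruent orbits, so Lemma \ref{capture} gives $N_*\le\nu$.

For a zero $q$, let $\ind q$ be the winding number of $\phi$ along a small circle $|z-q|=r$. If $|f'(q)|>1$, the Jacobian is negative and $\ind q=-1$. In every case $\ind q\le1$. Indeed, $(z-q)\overline{\phi(z)}$ has winding number $1-\ind q$, and on the circle it equals the holomorphic function $r^2-(z-q)(f(z)-\bar q)$.

Around each pole $\phi$ has winding number $+1$. Along the boundary of a period parallelogram avoiding zeros and poles, it has winding number $0$. Therefore
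\begin{equation}\label{deg}
\sum_q\ind q=-n,\qquad\text{and so}\qquad N-n=\sum_q(1+\ind q)\le 2N_*.
\end{equation}
This proves the theorem.
\end{proof}

To apply this to $G_p$, put $\beta=\pi/\im\tau$ and $a=\beta-\eta_1$. We use the standard formula \cite{LW}
\begin{equation}\label{Gz}
-4\pi\,\partial_zG(z)=\zeta(z)+az-\beta\bar z .
\end{equation}
(The right side is doubly periodic by the Legendre relation. Both sides are odd and have the same distributional $\bar z$-derivative.) Let $p=0$ or $p\notin E_\tau[2]$, and define
\begin{equation}\label{fp}
f_p(z):=\frac{\zeta(z+p)+\zeta(z-p)+2az}{2\beta}.
\end{equation}
This function satisfies our assumptions, with $n=1$ if $p=0$ and $n=2$ otherwise. By \eqref{Gz}, the associated $\phi$ equals $2|E_\tau|\nabla G_p$, where $\nabla=\partial_x+i\partial_y$. So its zeros are the critical points of $G_p$, and
\[
4|E_\tau|^2\det D^2G_p=1-|f_p'|^2 .
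\]
In particular, $N_*$ counts the critical points other than non-degenerate saddle points.

\begin{proof}[Proof of Theorem \ref{main} (1)--(2)]
By Theorem \ref{count}, $N\le2+2\nu\le10$. Since $N$ is even and at least $4$, this gives (1).

The hypothesis of (2) reads $\wp(2p)=-2a$. The addition formula then yields
\begin{align*}
-2\beta f_p'(z)&=\wp(z+p)+\wp(z-p)+\wp(2p)\\
&=\big(\zeta(z+p)-\zeta(z-p)-\zeta(2p)\big)^2 .
\end{align*}
This is the square of an elliptic function of order $2$. Hence $\nu\le2$ and $N\le6$.
\end{proof}

\begin{Remark}
In the same way, Theorem \ref{count} shows that $\frac1n\sum_{j=1}^nG(z-p_j)$ has at most $5n$ critical points. Applied to $f_p$ plus a constant, it shows that $\nabla G_p$ takes every value at most $10$ times.
\end{Remark}

\section{Non-degeneracy and examples}\label{s3}

\subsection{The case of equality}

\begin{Lemma}\label{equality}
If $N=n+2\nu$ in Theorem \ref{count}, then $N_*=\nu$, and $|f'|\neq1$ at every zero of $\phi$.
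\end{Lemma}

\begin{proof}
Both inequalities of Theorem \ref{count} are equalities. So $N_*=\nu$, and by \eqref{deg} every zero with $|f'|\le1$ has index $1$. The other zeros have index $-1$. Surround the zeros by small disjoint disks.

Suppose that $|f'(q)|=1$ at a zero $q$. Since $f'$ is an open map, there are points $x$ arbitrarily close to $q$ with $|f'(x)|>1$. If $x$ is close enough, $\phi-\phi(x)$ has the same nonzero winding numbers as $\phi$ along the boundary circles, so it vanishes in each disk. In the disk around $q$ it vanishes at least twice, because the winding number is $1$ while the zero $x$ has index $-1$. Thus it has more than $n+2\nu$ zeros. This contradicts Theorem \ref{count} for $f+\overline{\phi(x)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nondeg}]
In both cases $N=5n\ge n+2\nu$, so Lemma \ref{equality} applies.
\end{proof}

The next corollary contains Theorem \ref{thmA}.

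\begin{corollary}\label{one}
Let $q$ be a minimum point of $G$. All critical points of $G$ other than $\pm q$ are non-degenerate saddle points. The number of critical points is $3$ if $q$ is trivial, and $5$ otherwise.
\end{corollary}

\begin{proof}
The zeros of $f_0'=(a-\wp)/\beta$ in $E_\tau$ form a single pair $\pm c$, and $g$ is odd. By Lemma \ref{capture}, the critical points with $|f_0'|\le1$ also form a single pair, which must be $\pm q$. If $q$ is trivial, then $N_*=1$ and $3\le N\le1+2N_*=3$. Otherwise $N_*=2$ and $5\le N\le 1+2N_*=5$.
\end{proof}

\subsection{Examples with $4$, $6$, $8$ and $10$ critical points}
We shall use the following consequence of \eqref{fp}:
\begin{equation}\label{triv}
\beta f_p'(e)=a-\wp(e-p)\qquad\text{for }e\in E_\tau[2].
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} (3)]
Let $\rho=e^{\pi i/3}$.

{\bf Step 1.} $N=4$. Take $\tau=\rho$ and $p=(1+\rho)/3$. Then $\rho\Lambda_\tau=\Lambda_\tau$ and $\rho p=\rho-p$, so $G_p(\rho z)=G_p(z)$. Hence $f_p(\rho z)=\rho^5f_p(z)$, which forces $f_p(z)=O(z^5)$ at $0$. All four zeros of $f_p'$ are therefore at $0$. So $\nu=1$ and $N=4$.

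{\bf Step 2.} $N=6$ and $N=10$. Let $\tau=2\tau'$ and $p_*=\tau'/2$. Comparing Laplacians and mean values gives
\begin{equation}\label{cover}
2G_{p_*}(z;\tau)=G(z-p_*;\tau').
\end{equation}
Thus $G_{p_*}(\cdot\,;\tau)$ has twice as many critical points as $G(\cdot\,;\tau')$.

For $\tau'=\rho$, the function $G(\cdot\,;\tau')$ is invariant under the rotation of order $3$ about $(1+\rho)/3$. This point is therefore a nontrivial critical point, and Corollary \ref{one} gives $N=10$.

For $\tau'=1+i$, the function $G(\cdot\,;\tau')$ is invariant under the rotation of order $4$ about $\tau'/2$. Its Hessian there is a multiple of the identity, and the multiple is positive since $\Delta G>0$. By Corollary \ref{one}, $\tau'/2$ is the minimum point, and $N=6$.

{\bf Step 3.} $N=8$. By Step 2 and Corollary \ref{one}, $\det D^2G(\tau'/2;\tau')$ is positive at $\tau'=1+i$ and negative at $\tau'=\rho$. Choose $\tau'$ at which it vanishes. By Corollary \ref{one} and \eqref{cover}, $G_{p_*}$ has the degenerate critical points $0,\frac\tau2$ and the non-degenerate saddle points $\frac12$, $\frac{1+\tau}2$, $\frac12\pm p_*$. These four saddle points persist for $p=p_*+\varepsilon$ with $\varepsilon$ small. By \eqref{triv},
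\[
\beta f_p'(0)=a-\wp(p_*+\varepsilon),\qquad \beta f_p'(\tfrac\tau2)=a-\wp(p_*-\varepsilon).
\]
Since $\wp'(p_*)\ne0$, we can take $\varepsilon=t(a-\wp(p_*))/\wp'(p_*)$ with $t>0$ small. Then
\[
|f_p'(0)|=1-t+O(t^2)<1,\qquad |f_p'(\tfrac\tau2)|=1+t+O(t^2)>1 .
\]
We now have six critical points whose indices add up to $-4$. By \eqref{deg} there are others, so $N\ge8$. The only trivial critical point counted by $N_*$ is $0$, so $N_*$ is odd. As $N_*\le4$, we get $N_*\le3$ and $N\le2+2N_*\le8$.
\end{proof}

\section{Application to the curvature equation}\label{s4}

We use Liouville's classical representation; see \cite[Section 1]{CLW}. It states that every solution of \eqref{mean} has the form
\begin{equation}\label{liou}
u=\log\frac{8|M'|^2}{(1+|M|^2)^2},
\end{equation}
where $M$ is meromorphic on $\C$ and unique up to the M\"obius action of $SU(2)$. Conversely, for nonconstant $M$ this formula solves $\Delta u+e^u=4\pi\sum_x b_x\delta_x$, where $b_x+1$ is the local degree of $M$ at $x$. We call $\sum_xb_x(x)$ the ramification divisor of $M$.

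For $q\in\C$ with $2q\notin\Lambda_\tau$, put
\[
M_q(z):=e^{2(\beta\bar q-aq)z}\,\frac{\sigma(z-q)}{\sigma(z+q)}.
\]
For $\lambda>0$, let $u_{q,\lambda}$ be given by \eqref{liou} with $M=\lambda M_q$. The next lemma is known \cite{LW,CFL}. We include a direct proof, which does not need the theory of the generalized Lam\'e equation.

\begin{Lemma}\label{sol}
Let $p=0$ or $p\notin E_\tau[2]$. The solutions of \eqref{mean} are the functions $u_{q,\lambda}$, where $q$ is a nontrivial critical point of $G_p$ and $\lambda>0$. The even ones are those with $\lambda=1$.
\end{Lemma}

\begin{proof}
By \eqref{Gz} and $M_q(0)=-1$,
\[
\log|M_q(z)|=2\pi\big(G(z+q)-G(z-q)\big).
\]
Hence $u_{q,\lambda}$ is doubly periodic, and $M_q'/M_q$ is an even elliptic function of order $2$ whose value at $p$ is $8\pi\,\partial_zG_p(q)$. So the ramification divisor of $M_q$ on $E_\tau$ is $(p)+(-p)$, that is, $u_{q,\lambda}$ solves \eqref{mean}, exactly when $q$ is a critical point of $G_p$. Since $M_q(-z)=1/M_q(z)$, we have $u_{q,\lambda}(-z)=u_{q,1/\lambda}(z)$. Evaluation at $z=q$ shows that $u_{q,\lambda}$ is even exactly for $\lambda=1$.

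Now let $u$ be any solution, with $M$ as in \eqref{liou}. Put $W=\wp-\wp(p)$ if $p\ne0$, and $W=1$ if $p=0$. The order of $M'$ at $x$ is $b_x$ or $-b_x-2$, so all zeros and poles of $W/M'$ have even order. Write $W/M'=y^2$ with $y$ meromorphic on $\C$. The two entries of $Y=(My,y)^T$ have quotient $M$ and Wronskian $W$, and these data determine $Y$ up to sign. Since $u$ and $W$ are doubly periodic, it follows that
\[
Y(z+\omega)=U_\omega Y(z)\quad\text{with }U_\omega\in SU(2),\qquad\omega\in\Lambda_\tau .
\]
The entries of $Y$ are linearly independent and translations commute, so the matrices $U_\omega$ commute. Diagonalizing them by one element of $SU(2)$, we may assume that $|M|$ and $M'/M$ are doubly periodic.

The elliptic function $M'/M$ is not constant, because $M$ is ramified. Its zero divisor is at most the ramification divisor $(p)+(-p)$, and hence equals it. By Abel's theorem, its two simple poles form a pair $\pm q$ with $q\neq-q$ in $E_\tau$. The residues there are opposite, and $M$ is unramified there. So we may assume that $M$ has a simple zero at $q$ and a simple pole at $-q$. Then $M/M_q$ is entire with doubly periodic modulus, hence constant, and $u=u_{q,\lambda}$ for some $\lambda>0$.
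\end{proof}

\begin{Lemma}\label{limit}
Let $0\ne p_k\to0$, let $q_k$ be a nontrivial critical point of $G_{p_k}$, and suppose that $q_k\to q$ in $\C$. Then one of the following holds.
\begin{itemize}
\item[(a)] $q$ is a nontrivial critical point of $G$, and $e^{u_{q_k,1}}\to e^{u_{q,1}}$ uniformly.
\item[(b)] $q$ is a degenerate trivial critical point of $G$, and $u_{q_k,1}(q_k)\to+\infty$.
\end{itemize}
\end{Lemma}

\begin{proof}
Suppose first that $q\in\Lambda_\tau$, say $q=0$. The function $\xi(z)=\zeta(z)-1/z$ is odd and holomorphic near $0$, so
\[
\xi(q_k+p_k)+\xi(q_k-p_k)=\xi(p_k+q_k)-\xi(p_k-q_k)=O(|q_k|).
\]
The equation $f_{p_k}(q_k)=\bar q_k$ becomes $2q_k/(q_k^2-p_k^2)=O(|q_k|)$. This is impossible, since $q_k\neq0$ and $q_k^2-p_k^2\to0$. Thus $q\notin\Lambda_\tau$, and $q$ is a critical point of $G$.

If $q$ is nontrivial, the numerator and denominator of $M_q$ have no common zero, and (a) follows from \eqref{liou}. If $q$ is trivial, then $q$ and $q_k$ are distinct critical points of $G_{p_k}$, so $q$ is degenerate by the implicit function theorem. In this case $\sigma(2q_k)\to0$, so $M_{q_k}'(q_k)\to\infty$. Since $M_{q_k}(q_k)=0$, we get (b).
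\end{proof}

\begin{proof}[Proof of Theorem \ref{pde}]
By Corollary \ref{one}, exactly one of the three conditions on $G$ holds.

Suppose that $G$ has exactly $3$ critical points, all non-degenerate. Then neither alternative of Lemma \ref{limit} is possible. By compactness, $G_p$ has no nontrivial critical point for small $p\ne0$. By Lemma \ref{sol}, \eqref{mean} has no solution for these $p$, and in particular there is no even sequence.

In the other two cases, Corollary \ref{one} shows that $|a-\wp(e)|\ge\beta$ at the three nonzero points $e\in E_\tau[2]$, with equality at most once. Since $\wp$ is an open map and $\wp(0)=\infty$, there is a sequence $0\neq p_k\to0$ with $|a-\wp(e-p_k)|>\beta$ for all four $e\in E_\tau[2]$. By \eqref{triv}, all trivial critical points of $G_{p_k}$ are saddle points, so its minimum points are nontrivial. By Lemma \ref{sol}, even sequences exist, and each of them has a subsequence $u_{q_k,1}$ to which Lemma \ref{limit} applies.

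If $G$ has $5$ critical points, its trivial critical points are non-degenerate, so (a) holds. The subsequence is bounded above and converges to the solution $u_{q,1}$ of $\Delta u+e^u=8\pi\delta_0$. In particular, no even sequence blows up.

If $G$ has exactly $3$ critical points, one of them degenerate, then (b) holds and the subsequence blows up. No even sequence converges to a solution of $\Delta u+e^u=8\pi\delta_0$, because by Lemma \ref{sol} this equation has none.
\end{proof}

\end{document}
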